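\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\ent}{{\sf h}}
\newcommand{\bg}{\beta_{\rm g}}
\DeclareMathOperator{\sech}{sech}

\title{Metastable States Below the Decoding Threshold\\ of Gallager Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been proposed that the spin model of a sparse-graph code turns glassy exactly at the noise level where belief propagation fails. We prove that this is false for regular Gallager codes of large degree, and we find the correct thresholds to leading order. Metastable states with extensive barriers appear at one quarter of the belief propagation threshold on the erasure channel, and at one half of it on the binary symmetric channel. Slow annealing corrects erasures up to one half of that threshold and no further. On every symmetric channel the factor one half also governs annealing at any subexponential speed, down to an explicit temperature.
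\end{abstract}

\section{Introduction}

A recurring explanation for the failure of an algorithm is that the underlying energy landscape has become glassy. Error correcting codes are a good place to test this idea. Decoding is a ground state problem for a spin model \cite{Sourlas}, and for low density parity check codes \cite{Gallager} the threshold $p_{\rm BP}$ of belief propagation (BP) can be computed exactly \cite{RU}.

Franz, Leone, Montanari and Ricci-Tersenghi \cite{FLMR} proposed that $p_{\rm BP}$ is also the dynamic transition of the spin model. In their picture there are no metastable states below $p_{\rm BP}$, and simulated annealing decodes there. They supported it with a replica calculation for the binary erasure channel (BEC) and with numerical results for the binary symmetric channel (BSC). A general demonstration was the first of their open problems. A textbook account is in \cite[Ch.~21]{MM}.

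Later replica work on these codes reported a shift of the dynamic point towards higher noise \cite{MS}. In other inference problems there is evidence for an effect in the opposite direction. Glassy states slightly inside the easy phase were found by replica methods in matrix factorization \cite{AFUZ}. For planted coloring, Angelini and Ricci-Tersenghi \cite{ART} argued from simulations and cavity calculations that annealing is worse than BP. Rigorous obstructions to local dynamics are known for tensor PCA \cite{BGJ} and planted cliques \cite{CMZ}. For parity check Hamiltonians without a received message, spin glass order was proved in \cite{Placke} and explored further in \cite{SH}. We know of no earlier result that locates the onset of metastability in the decoding problem rigorously, or separates it from $p_{\rm BP}$.

Our findings are collected in Table~\ref{tab}. They concern codes with $k$ bits per check and $l$ checks per bit, for large $l$. On both channels, exponentially many metastable states are present well below $p_{\rm BP}$, so the identity proposed in \cite{FLMR} does not hold in general. We also compute the number of these states to leading exponential order.

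\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & metastable states & annealing & belief propagation\\
\hline
BEC & $1/4$ & $1/2$ & $1$\\
BSC & $1/8$ & $1/8$ & $1/4$\\
\hline
\end{tabular}
\caption{Threshold noise levels in units of $(\ln l)/k$, as $l\to\infty$. The annealing column refers to the true channel likelihoods and to the schedules of Theorems~\ref{thm:slow} and~\ref{thm:general}.}
\label{tab}
\end{table}

Two limitations should be stated at once. Our theorems require $l$ to exceed a constant that we do not compute. Also, we prove the failure of annealing from its natural random start for two classes of schedules only. The first consists of cooling schedules of any subexponential length that stop at a temperature of order $\sqrt{l/\ln l}$. The second, on the BEC, consists of very slow schedules that reach zero temperature. Fast schedules reaching zero temperature remain open above the annealing threshold.

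Section~\ref{sec:codes} recalls the codes and their BP threshold. Section~\ref{sec:model} defines the spin model and states three facts about its landscape. We apply them to the BEC in Section~\ref{sec:bec}, and turn to other channels in Section~\ref{sec:general}. Section~\ref{sec:concl} lists open problems. The longer proofs are in the two Appendices.

\section{Gallager codes and belief propagation}
\label{sec:codes}

This section fixes notation and recalls known material \cite{RU,BM}.

\subsection{Codes and channels}

A regular $(k,l)$ code has $N$ bits and $M=Nl/k$ checks. We assume $l<k\le l^2$, which allows any fixed rate in $(0,1)$, and write
\[
L=\ln l,\qquad u=N/k,\qquad\text{so that } M=lu .
\]
The Tanner graph is uniform among simple bipartite graphs with these degrees. In proofs we use the configuration model, in which the $Nl$ bit sockets are matched uniformly to the $Nl$ check sockets. For fixed $k,l$ the result is simple with probability bounded away from zero, and is then uniform. Events of vanishing probability therefore transfer to the code.

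The limit $N\to\infty$ is always taken first, with the degrees and the channel fixed. ``With high probability'' (w.h.p.) and $o_N(1)$ refer to this limit. Every result assumes that $l$ is large enough, in terms of the fixed constants in its statement. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $l\to\infty$. We write $\ent$ for the binary entropy in nats.

The channel is memoryless, binary-input and symmetric, so we may suppose that the all-plus word is sent. The received message gives i.i.d.\ fields $h_i\in(-\infty,\infty]$, equal to half the log-likelihood ratios. Their law is \emph{symmetric}: the weight of $-h$ is $e^{-2h}$ times that of $h$. We measure the noise by the mean square error
\[
m=\E\sech^2h=1-\E\tanh h .
\]
For the BEC, $m=p$. For the BSC, $m=4p(1-p)$.

\subsection{The iterative threshold}

\begin{proposition}\label{prop:bp}
Fix $\ve\in(0,1)$. Density evolution for BP converges to perfect decoding if $km\le(1-\ve)L$, and does not if $km\ge(1+\ve)L$.
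\end{proposition}

\begin{proof}
Let $x_t$ be the mean of $\sech^2$ of a bit-to-check message at iteration $t$, so $x_0=m$. The same mean for a check-to-bit message is $z_t=1-(1-x_t)^{k-1}$. All messages have symmetric laws. For independent symmetric $y,y'$, averaging over the signs gives
\begin{gather*}
\E\sech^2y\le\E\sech y=\E e^{-y}\le(\E\sech^2y)^{1/2},\\
\E\sech^2(y+y')=\E\frac{\sech^2y\,\sech^2y'}{1-\tanh^2y\tanh^2y'}\ge\E\sech^2y\;\E\sech^2y' .
\end{gather*}
Hence $mz_t^{l-1}\le x_{t+1}\le z_t^{(l-1)/2}$.

If $km\le(1-\ve)L$, then $z_0\le1-l^{\ve-1}/2$ and $x_1\le k^{-4}$. From then on $x_{t+1}\le(kx_t)^2\le x_t/2$.

If $km\ge(1+\ve)L$, put $x^*=(1+\ve/2)L/k$. Then $x_t\ge x^*$ implies $x_{t+1}\ge m(1-l^{-\ve/3})\ge x^*$.
\end{proof}

Thus $p_{\rm BP}=(1+o(1))L/k$ on the BEC and $p_{\rm BP}=(1+o(1))L/(4k)$ on the BSC.

\section{Statistical mechanics formulation and the energy landscape}
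\label{sec:model}

We identify a spin configuration $\sigma$ with its set of wrong bits $W=\{i:\sigma_i=-1\}$, and use the Hamming distance. Let $\chi_\alpha(W)$ be the product of the spins in check $\alpha$, and put
\[
S(W)=\sum_\alpha\chi_\alpha(W),\qquad H(W)=M-S(W),\qquad f_i(W)=\sigma_i\sum_{\alpha\sim i}\chi_\alpha(W).
\]
The last sum is over the $l$ edges at $i$. The exchange energy $H$ is twice the number of violated checks. On a simple graph the local field $f_i$ does not depend on $\sigma_i$, and correcting a wrong bit $i$ lowers $H$ by $2f_i$.

\paragraph{Finite temperature.}
The Gibbs weight of \cite{FLMR} at inverse temperature $\beta=1/T$ is
\[
\nu_0(W)\,e^{\beta S(W)},\qquad \nu_0\propto\exp\Big(\zeta\sum_ih_i\sigma_i\Big).
\]
Here $\nu_0$ is a probability measure, and $\zeta>0$ is the weight given to the received message. The true likelihoods correspond to $\zeta=1$. The mean fraction of wrong bits under $\nu_0$ is
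\[
q=\E\,\frac1{1+e^{2\zeta h}},\qquad\text{and } q=m/2 \text{ when }\zeta=1 .
\]

\emph{Annealing} starts in equilibrium at $\beta=0$, that is, from $W_0\sim\nu_0$. At step $t$ it picks a uniform bit $i$ and resamples it at inverse temperature $\beta_t\in[0,\infty]$. The bit is set wrong with probability $(1+e^{2\beta_tf_i+2\zeta h_i})^{-1}$. Bits with $h_i=\infty$ never move, and $\beta_t=\infty$ is understood as a limit. A \emph{sweep} is $N$ steps.

\paragraph{Zero temperature.}
As in \cite{FLMR}, we restrict $H$ to a space $\Omega$ of configurations that fit the received message.
\begin{itemize}
\item On the BEC, $\Omega$ consists of the subsets of the erased set $E$. We assume $pk\le2L$ and put $\kappa=L$.
\item On the BSC, $\Omega$ consists of the configurations that have the same overlap with the received word as the transmitted codeword has. If $F$ is the set of flipped bits, the condition is $|W\cap F|=|W\setminus F|$. We assume $pk\le L/2$ and put $\kappa=L^2$.
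\end{itemize}
Both ranges extend to about $2p_{\rm BP}$. Let $V(r)$ be the largest number of points of $\Omega$ within distance $ru$ of one of its points. The bound $\sum_{j\le b}\binom nj\le(en/b)^b$ shows that w.h.p.
\begin{equation}\label{eq:vol}
\max_{W\in\Omega}|W|\le3Lu,\qquad \ln|\Omega|\le3\kappa u,\qquad \ln V(r)\le2r\,\frac{\kappa\ln L}{L}\,u\quad(1\le r\le L).
\end{equation}
We shall use the three scales
\[
\lambda=\kappa^{1/2}L^{-1/4},\qquad s=\lambda\sqrt l\,u,\qquad D=L^{2/3}.
\]

A \emph{path} is a sequence in $\Omega$ whose consecutive points are at distance at most $u$. We call $W\in\Omega$ a \emph{metastable state} if $H(W)>0$ and every path from $W$ to a lower energy passes through an energy of at least $H(W)+s$. Both the allowed moves and the barrier are proportional to $N$.

\paragraph{The landscape.}
At distance $wu$ from the codeword, $S$ has mean about $lue^{-2w}$. Its extreme fluctuations over the relevant configurations are of order $\sqrt l\,u$, up to powers of $L$. This suggests that the codeword shapes the landscape only up to $w=L/4$. The next three statements, proved in Appendix~\ref{app:land}, make this precise. The first says that inside this radius almost all local fields point to the codeword.

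\begin{proposition}\label{prop:funnel}
Fix $a\in(0,1/4)$ and $\eta\in(0,1/4]$, and put $\mu=l^{1-2a}/4$. W.h.p., for every $W\subset\{1,\dots,N\}$ with $|W|\le aLu$, the set $B(W)=\{i:f_i(W)\le\mu\}$ has at most $\eta|W|$ elements.
\end{proposition}

Outside the radius, the low energy configurations form small clusters, and they are numerous.

\begin{proposition}\label{prop:cluster}
W.h.p.\ the following holds. A path that starts at a point $W$ with $|W|\ge(L/4+D)u$, and along which $S\ge s$, stays within distance $Du$ of $W$. Moreover, $H>M/2$ at all points of $\Omega$ of size at least $Lu/4$.
\end{proposition}

\begin{proposition}\label{prop:many}
Fix $\delta>0$. Let $\F\subset\Omega$ be chosen independently of the graph. Suppose that $\ln|\F|\ge\delta\kappa u$ and that all its members have size at least $Lu/4$. Then w.h.p.\ a fraction at least $e^{-O(\lambda^2)u}$ of $\F$ satisfies $S\ge2s$.
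\end{proposition}

\begin{corollary}\label{cor}
If in addition all members of $\F$ have size at least $(L/4+D)u$, then w.h.p.\ there are at least $|\F|^{1-o(1)}$ metastable states.
\end{corollary}

\begin{proof}
Take $W\in\F$ with $S(W)\ge2s$. Its \emph{cluster} is the set of points reachable from $W$ by paths on which $S\ge s$. Let $W^*$ maximize $S$ on the cluster. A path from $W^*$ to a lower energy must leave the cluster, so it visits a point with $S<s\le S(W^*)-s$.

By Proposition~\ref{prop:cluster}, $W^*$ is within $Du$ of $W$ and has positive energy. Hence $W^*$ is metastable, and each such state arises from at most $V(D)$ points $W$. Finally, $\lambda^2u+\ln V(D)=o(\kappa)u$ by \eqref{eq:vol}.
\end{proof}

\section{Binary erasure channel: metastable states and annealing}
\label{sec:bec}

In this section $p=cL/k$, with $c\in(0,2]$ fixed. BP succeeds for $c<1$.

\subsection{Dynamic transition}

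\begin{theorem}\label{thm:bec}
W.h.p.\ the following holds.
\begin{enumerate}
\item[(i)] If $c<1/4$, every configuration in $\Omega$ other than the transmitted codeword admits a single flip that lowers the energy.
\item[(ii)] If $c>1/4$, the number of metastable states is
\[
\exp\Big\{(1+o(1))\,Np\;\ent\Big(\max\Big\{\frac12,\frac1{4c}\Big\}\Big)\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
W.h.p.\ $|E|=(1+o_N(1))cLu$. Fix $a<1/4$. By Proposition~\ref{prop:funnel}, every nonempty $W$ with $|W|\le aLu$ contains a bit with $f_i>0$, and correcting that bit lowers $H$. Taking $a>c$ proves (i).

The same fact shows that every metastable state has size greater than $aLu$. There are at most $\exp\{|E|\,\ent(\max\{1/2,\varphi\})\}$ subsets of $E$ of size at least $\varphi|E|$. Letting $a$ approach $1/4$ gives the upper bound in (ii).

For the lower bound, apply Corollary~\ref{cor} to the subsets of $E$ of size $\max\{\lfloor|E|/2\rfloor,\lceil(L/4+D)u\rceil\}$.
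\end{proof}

For $1/4<c<1$, BP thus decodes in the presence of exponentially many metastable states. From $c=1/2$ on, their complexity has the largest possible leading order, namely $p\ln2$.

These states do stop the dynamics. Start the chain at one of the states $W^*$ constructed above, and cool in any way below a fixed multiple of $\sqrt{l/L}$. Then it remains in its cluster for an exponentially long time (Appendix~\ref{app:slow}).

\subsection{Annealing}

For $1/4<c<1/2$ the metastable states have most erased bits wrong, and a random start avoids them. Annealing therefore has a threshold of its own.

To model adiabatic cooling, put $\bg=L^{1/3}/\sqrt l$. We call a non-decreasing schedule \emph{slow} if
\begin{itemize}
\item it stays at $\bg$ for at least $\exp(L^{6/7}u)$ steps;
\item it leaves $\bg$ after a step $t_1\le\exp(L^{9/10}u)$;
\item it then runs for at most $\exp(\sqrt L\,u)$ steps, ending with at least $2\ln N$ sweeps at $T=0$.
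\end{itemize}

\begin{theorem}\label{thm:slow}
\begin{enumerate}
\item[(i)] If $c<1/2$, every slow schedule ends w.h.p.\ at the transmitted codeword. So does a direct quench of $\lceil2\ln N\rceil$ sweeps at $T=0$.
\item[(ii)] If $c>1/2$, then under every slow schedule, w.h.p., at least $Lu/4$ bits are wrong at all times.
\end{enumerate}
\end{theorem}

Part (i) is the case $q=p/2$ of Theorem~\ref{thm:general}(i) below. Part (ii) is proved in Appendix~\ref{app:slow}.

The factor two has a simple interpretation. An erased bit lies in about $l^{1-c}$ checks that contain no other erasure. BP needs only one of them. The energy, however, adds them with equal weight to about $l$ other checks, whose sum fluctuates by $\sqrt l$.

\section{The general channel}
\label{sec:general}

\subsection{Finite temperature}

The next theorem holds for every symmetric channel and every weight $\zeta$. It is proved in Appendix~\ref{app:dyn}.

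\begin{theorem}\label{thm:general}
Fix $\ve\in(0,1)$ and $a\in(0,1/4]$. Consider a schedule of at most $\exp(\ve^2aLu/40)$ steps.
\begin{enumerate}
\item[(i)] Suppose that $a<1/4$ and $kq\le(1-\ve)aL$. If $\beta_t\ge\beta$ during the last $\tau$ sweeps, the expected final fraction of wrong bits is at most
\[
e^{-3\tau/4}+\frac43\,\E\,\frac1{1+\exp(\beta l^{1-2a}/2+2\zeta h)}+o_N(1).
\]
If at least $2\ln N$ final sweeps are at $T=0$, the output is w.h.p.\ the transmitted codeword.
\item[(ii)] Suppose that $kq\ge(1+\ve)aL$ and $q\le1/4$. If the schedule is non-decreasing and
\[
\beta_t\le\beta_*=\frac{\ve^2a}{32}\sqrt L\;l^{2a-1},
\]
then w.h.p., at all times, $|W_t|>aLu$ and $S(W_t)<2\sqrt L\,l^{1-2a}u$.
\end{enumerate}
\end{theorem}

Take $\zeta=1$, so that $q=m/2$. By (i), annealing decodes in $O(N\ln N)$ steps if $km\le(1-\ve)L/2$. By (ii) with $a=1/4$, it fails for an exponentially long time if $km\ge(1+\ve)L/2$, down to temperatures of order $\sqrt{l/L}$. BP, on the other hand, works up to $km=(1-\ve)L$.

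Between these two noise levels the chain is far from equilibrium at $\beta_*$. The configurations allowed by (ii) have total Gibbs weight at most $e^{O(L)u}$. The codeword has weight $\nu_0(\emptyset)e^{\beta_*M}$. Here $\beta_*M$ is of order $\sqrt{Ll}\,u$, while w.h.p.\ $-\ln\nu_0(\emptyset)=O(L^2)u$, because the conditional entropy of a bit is at most $\ent(m/2)$. So linear-time equilibration does not extend to $p_{\rm BP}$.

The theorem also locates the temperature at which decoding sets in. For $\zeta=1$, symmetry gives $\E(1+e^{x+2h})^{-1}\le2e^{-x/2}$. Hence, if $kq/L\to a\in(0,1/4)$, the errors are removed at $T=l^{1-2a+o(1)}$ and not earlier. At $a=1/4$ this temperature meets the glassy scale $l^{1/2+o(1)}$. A crossing of this kind is the mechanism conjectured for planted coloring in \cite{ART}.

The weight $\zeta$ has no effect on the BEC. On the BSC, any fixed $\zeta>1$ gives $q=(1+o(1))p$. Part (i) then shows that annealing reaches $p_{\rm BP}$ to leading order. On this channel, overweighting the received message removes the factor two.

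\subsection{Zero temperature}

For the BSC, the dynamic transition was defined in \cite{FLMR} as the appearance of metastable states at the correct overlap with the received word. Write $p=cL/(4k)$ with $c\in(0,2]$ fixed, so that BP again succeeds for $c<1$.

\begin{theorem}\label{thm:bsc}
W.h.p.\ the following holds.
\begin{enumerate}
\item[(i)] If $c<1/2$, every configuration in $\Omega$ other than the transmitted codeword admits a two-spin move within $\Omega$ that lowers the energy.
\item[(ii)] If $c>1/2$, the number of metastable states is $\exp\{(1+o(1))N\ent(p)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $W\in\Omega$ has $|W|\le2|F|=(1+o_N(1))cLu/2$. For (i), use Proposition~\ref{prop:funnel} with $c/2<a<1/4$ and $\eta=1/4$. The sets $W\cap F$ and $W\setminus F$ each have $|W|/2$ elements. So there is $i\in W\cap F$ with $f_i(W)>0$, and then $j\in W\setminus F$ with $f_j(W\setminus\{i\})>0$. Correcting both bits lowers $H$ and stays in $\Omega$.

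For (ii), the upper bound is $|\Omega|=\binom N{|F|}$. For the lower bound, apply Corollary~\ref{cor} to the sets $F\cup F'$ with $F'\cap F=\emptyset$ and $|F'|=|F|$. They have size $2|F|\ge(L/4+D)u$. The logarithm of their number is $(1+o(1))N\ent(p)$, which is of order $L^2u$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

For regular codes of large degree, the onset of metastability and the failure of BP are separated by a constant factor, on both channels studied in \cite{FLMR}. This answers the first open problem of that paper in the negative. It does not affect the observation made there that the symmetric sector of the one-step replica equations for the BEC appears at $p_{\rm BP}$. It shows that metastable states exist before that point.

Several questions remain.
\begin{itemize}
\item Does Theorem~\ref{thm:general}(ii), with $a=1/4$, extend in a suitable form to all cooling schedules? This seems to require control of aging at low temperature.
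\item Is the gap present for the $(6,3)$ and $(6,5)$ codes examined in \cite{FLMR}? Our results neither confirm nor contradict the numerical agreement found for them.
\item How large is the gap for irregular ensembles that approach capacity?
\end{itemize}

\appendix

\section{Calculations: the energy landscape}
\label{app:land}

We work in the configuration model. Where $\Omega$ appears, we condition on a channel output satisfying \eqref{eq:vol}.

\subsection{Independent sockets}

\begin{lemma}\label{lem:iid}
Partition the bits into $J$ fixed classes of sizes $N_1,\dots,N_J$. Color each check socket by the class of its bit. Any event about this coloring has probability at most $(Nl+1)^J$ times its probability when sockets are colored independently with probabilities $N_j/N$.
\end{lemma}

\begin{proof}
The true coloring is the independent one, conditioned on having $lN_j$ sockets of color $j$ for each $j$. This is the most likely of at most $(Nl+1)^J$ possible vectors of counts.
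\end{proof}

In each use, $J$ does not depend on $N$ and the probabilities are exponentially small in $N$. We therefore omit the polynomial factor. Under the independent coloring the checks are independent, and
\begin{equation}\label{eq:means}
\E\chi_\alpha(W)=\Big(1-\frac{2|W|}N\Big)^k,\qquad \chi_\alpha(W)\chi_\alpha(W')=\chi_\alpha(W\triangle W').
\end{equation}
For $|W|=wu\le N/2$ this mean lies in $[0,e^{-2w}]$. Hoeffding's inequality bounds the probability that $S(W)$ exceeds its mean by $x$ by $e^{-x^2/2M}$, and likewise for the lower tail.

\subsection{Proof of Proposition~\ref{prop:funnel}}

Put $\delta=\eta/16$ and $y_0=\delta/(2e^2)$. We have $B(\emptyset)=\emptyset$, so assume $W\ne\emptyset$.

\emph{Small sets: $|W|\le y_0u/2$.} This is the expansion argument behind bit-flipping decoders \cite{ZP,SS}. Let $X$ be a set of $yu$ bits, with $y\le y_0$, and expose its edges one at a time. Call an edge a repeat if its check has already been hit. Each edge is a repeat with conditional probability at most $2y$. So the expected number of such sets with at least $\delta l|X|$ repeats is at most
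\[
\Big[\frac{ek}y\Big(\frac{2ey}\delta\Big)^{\delta l}\Big]^{|X|}
=\Big[\frac k{y_0}\Big(\frac y{ey_0}\Big)^{\delta l-1}\Big]^{|X|}
\le\Big(\frac y{2y_0}\Big)^{|X|}.
\]
Each term is at most $2^{-|X|}$ and tends to zero for fixed $|X|$, so the sum over $|X|\ge1$ tends to zero. Thus w.h.p., for every such $X$, at most $2\delta l|X|$ of its edges enter checks that $X$ hits more than once.

Suppose now that $B\subset B(W)$ has $b=\lfloor\eta|W|\rfloor+1$ elements. Then $X=W\cup B$ satisfies $|X|\le2|W|\le\min\{y_0u,2b/\eta\}$. An edge from $i\in B$ to a check hit only once by $X$ contributes $+1$ to $f_i$. At most $2\delta l|X|\le lb/4$ edges from $B$ are of another kind. So $\sum_{i\in B}f_i\ge lb/2>\mu b$, a contradiction.

\emph{Large sets: $y_0u/2<|W|\le aLu$.} Put $b=\lceil\eta y_0u/2\rceil$ and $y=b/u\le1$. If the claim fails for $W$, some set $B$ of size $b$ has $\sum_{i\in B}f_i(W)\le\mu b$.

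Fix $W$ and $B$, and write this sum as $\sum_\alpha Y_\alpha$. Here $Y_\alpha$ is the sum, over the sockets of $\alpha$ attached to $B$, of the product of the other $k-1$ spins. Under the independent coloring,
\[
\E Y_\alpha=y\,(1-2|W|/N)^{k-1}\ge yl^{-2a}/2=2\mu y/l,
\]
and $|Y_\alpha|\le Z$, where $Z$ is binomial with parameters $k$ and $y/k$. We have $\E Z^2e^Z\le\E e^{2Z}-1\le Cy$ for an absolute constant $C\ge1$. Hence, for $0\le\theta\le1$,
\[
\E e^{-\theta Y_\alpha}\le\exp(-2\theta\mu y/l+C\theta^2y).
\]
Since $My=lb$, the choice $\theta=\mu/(2Cl)$ gives
\[
\P\Big(\sum_\alpha Y_\alpha\le\mu b\Big)\le\exp\Big(-\frac{b\mu^2}{4Cl}\Big)=\exp\Big(-\frac{b\,l^{1-4a}}{64C}\Big).
\]
There are $e^{O(L^2)u}$ pairs $(W,B)$, and $b/u$ is bounded below independently of $l$. As $a<1/4$, the union bound tends to zero. \qed

\subsection{Proof of Proposition~\ref{prop:cluster}}

We extract from a long path a tuple of well separated points, and exclude such tuples by a first moment bound. This device comes from the literature on overlap gaps \cite{RV,Wein}. A related shattering theorem for the dense $p$-spin model is in \cite{GJK}.

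Put $r=\ln L$ and $K=\lceil L^{3/5}\rceil$, so that $K(r+1)\le D$. Suppose that a path as in the statement gets farther than $Du$ from its start $U_1$. Given $U_1,\dots,U_j$ with $j<K$, let $U_{j+1}$ be the first point of the path at distance at least $ru$ from all of them. Its predecessor is within $ru$ of some $U_i$ with $i\le j$, so $U_{j+1}$ is within $(r+1)u$ of that $U_i$. By induction $U_j$ is within $(j-1)(r+1)u$ of $U_1$, which also shows that the next point exists.

We obtain $K$ points of size at least $Lu/4$, at mutual distances at least $ru$, with $\sum_jS(U_j)\ge Ks$. By \eqref{eq:vol}, the number of tuples that can arise in this way is at most
\[
|\Omega|\,\big(KV(r+1)\big)^K=\exp\{o(1)K\lambda^2u\}.
\]
Here we used $\kappa=o(K\lambda^2)$ and $\kappa(\ln L)^2/L=o(\lambda^2)$.

Fix a tuple and put $X_\alpha=\sum_j\chi_\alpha(U_j)$. By \eqref{eq:means}, under the independent coloring,
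\[
|X_\alpha|\le K,\qquad \E X_\alpha\le K/\sqrt l,\qquad \E X_\alpha^2\le K+K^2e^{-2r}\le2K .
\]
Take $\theta=\lambda/(4\sqrt l)$, so that $\theta K\le1$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\begin{align*}
\P\Big(\sum_\alpha X_\alpha\ge Ks\Big)
&\le\exp\big\{-\theta Ks+M(\theta K/\sqrt l+2K\theta^2)\big\}\\
&=\exp\big\{Ku(-\lambda^2/8+\lambda/4)\big\}\le e^{-K\lambda^2u/10}.
\end{align*}
A union bound proves the first assertion.

For the second, a fixed $W\in\Omega$ of size at least $Lu/4$ has $S(W)\ge M/2$ with probability at most $e^{-M/10}$. Since $\ln|\Omega|=o(1)M$, a union bound applies again. \qed

\subsection{Proof of Proposition~\ref{prop:many}}

We use Talagrand's minoration for Bernoulli processes \cite[Theorem~5.3.3]{Tal}. Suppose that $J$ vectors $\xi^{(j)}$ have mutual Euclidean distances at least $A$ and entries bounded in absolute value by $b$. If the $\epsilon_n$ are independent fair signs, then
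\begin{equation}\label{eq:sudakov}
\E\max_{j\le J}\sum_n\epsilon_n\xi^{(j)}_n\ge\frac1{C_0}\min\Big\{A\sqrt{\ln J},\,\frac{A^2}b\Big\},
\end{equation}
where $C_0$ is an absolute constant.

\emph{Random signs from the graph.} Group the checks in pairs, leaving one out if $M$ is odd. Split the sockets of each check into a left part of size $\lfloor k/2\rfloor$ and a right part. From the graph $G$, form $G^\epsilon$ by exchanging the right parts in pair $n$ whenever $\epsilon_n=-1$. For every $\epsilon$, the graph $G^\epsilon$ has the same law as $G$.

For a configuration $U$, let $x,y$ and $x',y'$ be the products of spins on the left and right parts of the two checks in pair $n$. The pair contributes
\[
\tfrac12(x+x')(y+y')+\epsilon_n\xi_n(U),\qquad \xi_n(U)=\tfrac12(x-x')(y-y')\in\{0,\pm2\},
\]
to $S$ in $G^\epsilon$. Therefore
\[
S_{G^\epsilon}(U)=\Gamma(U)+\sum_n\epsilon_n\xi_n(U),
\]
where $\Gamma(U)$ is the average of $S(U)$ in $G$ and in the graph with all pairs exchanged.

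\emph{Separation.} Let $U,U'\in\F$ be at distance at least $ru$, with $r=\ln L$. Under the independent coloring, the four parts of a pair are independent. On each part, the spin products for $U$, for $U'$ and for $U\triangle U'$ have means at most $e^{-2r/3}=o(1)$. The eight signs that determine $\xi_n(U)$ and $\xi_n(U')$ are thus within $o(1)$ of uniform.

For uniform signs, $\xi_n(U)\ne\xi_n(U')$ has probability $13/32$. So here the probability is at least $1/3$. By Hoeffding's inequality, at least $M/8$ coordinates differ, except with probability $e^{-M/200}$. Since $\ln|\F|=o(1)M$, w.h.p.\ all such pairs $U,U'$ satisfy $\|\xi(U)-\xi(U')\|^2\ge M/2$.

\emph{Sampling.} Draw $J=\lceil e^{C_1\lambda^2u}\rceil$ independent uniform points of $\F$, where $C_1$ is a large absolute constant. W.h.p.\ their mutual distances are at least $ru$, because $J^2V(r)/|\F|\to0$.

For a fixed point, the mean in \eqref{eq:means} is nonnegative, so $\P(\Gamma<-s)=o_N(1)$. By Markov's inequality, w.h.p.\ at least half of the samples have $\Gamma\ge-s$.

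Condition on $G$ and on the samples, and apply \eqref{eq:sudakov} to this half, with $A^2=M/2$ and $b=2$. We have $\sqrt{M\lambda^2u}=s$ and $s=o(1)M$. So the expected maximum of $\sum_n\epsilon_n\xi_n$ is at least $4s$ if $C_1$ is large. One sign changes this maximum by at most $4$. By the bounded differences inequality, the maximum is at least $3s$, except with probability $e^{-s^2/4M}$.

Thus w.h.p.\ some sample has $S_{G^\epsilon}\ge2s$. The samples are independent of $G^\epsilon$. Whenever the fraction of $\F$ with $S_{G^\epsilon}\ge2s$ is below $1/(2J)$, they all miss it with conditional probability at least $1/2$. That event must therefore have vanishing probability. \qed

\section{Calculations: annealing}
\label{app:dyn}

\subsection{Proof of Theorem~\ref{thm:general}(i)}

Apply Proposition~\ref{prop:funnel} with $\eta=\ve/4$, and put
\[
X_t=|W_t|,\qquad Q(\beta)=\sum_i\big(1+e^{2\beta\mu+2\zeta h_i}\big)^{-1}\le Q(0).
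\]
W.h.p.\ $Q(0)\le(1-19\ve/20)aLu$ and $X_0\le(1-\ve/2)aLu$. Condition on the graph and the channel output.

When a bit outside $B(W_t)$ is resampled, its probability of being wrong is at most its term in $Q(\beta_{t+1})$. So while $X_t\le aLu$, the increment $\Delta=X_{t+1}-X_t\in\{0,\pm1\}$ satisfies, given the past,
\begin{equation}\label{eq:drift}
\E\Delta\le\frac{Q(\beta_{t+1})-(1-\eta)X_t}N,\qquad \E\Delta^2\le\frac{3aLu}N .
\end{equation}

In the range $(1-\ve/2)aLu\le X_t\le aLu$, the first bound is at most $-\ve aLu/(5N)$. With $\theta=\ve/15$ we get
\[
\E e^{\theta\Delta}\le1+\theta\,\E\Delta+\theta^2\,\E\Delta^2\le1 .
\]
By optional stopping, an excursion into this range from below crosses it with probability at most $\exp(1-\ve^2aLu/30)$. There are at most $\exp(\ve^2aLu/40)$ excursions. So w.h.p.\ $X_t\le aLu$ throughout.

Let $x_t$ be the expectation of $X_t$, restricted to the event that this bound has held up to time $t$. During the last $\tau$ sweeps, \eqref{eq:drift} gives
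\[
x_{t+1}\le\Big(1-\frac3{4N}\Big)x_t+\frac{Q(\beta)}N .
\]
At the end, therefore, $x_t\le Ne^{-3\tau/4}+\frac43Q(\beta)$. Averaging over the channel proves the first claim. For $\beta=\infty$ and $\tau\ge2\ln N$ we have $Q(\beta)=0$ and $x_t\le N^{-1/2}$, which proves the second. \qed

\subsection{Proof of Theorem~\ref{thm:general}(ii)}

The following lemma limits how much cooling can concentrate the law of the chain. It is an elementary relative of the nonequilibrium work relations \cite{Jar}.

\begin{lemma}\label{lem:density}
Let $\Phi$ be a real function and $\phi$ a number. Suppose that step $t$ of a Markov chain preserves the measure $\nu_0e^{\beta_t\Phi}$, where $\beta_0\le\beta_1\le\cdots$ are finite. Suppose also that the initial measure, of total mass at most one, is bounded by $K\nu_0e^{\beta_0(\Phi-\phi)}$. Then for all $t$ and $W$,
\[
\P\big(W_t=W,\ \Phi(W_j)\ge\phi\text{ for all }j<t\big)\le K\nu_0(W)\,e^{\beta_t(\Phi(W)-\phi)} .
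\]
\end{lemma}

\begin{proof}
Use induction on $t$, and discard the mass on $\{\Phi<\phi\}$. On the remaining set, the bound can only grow when $\beta_t$ is replaced by $\beta_{t+1}$. The new bound is an invariant measure for step $t+1$.
\end{proof}

Put $s_*=2\sqrt L\,l^{1-2a}u$, and let $\Phi$ be $S$ clipped to the interval $[-s_*,s_*]$. The \emph{clipped chain} is annealing with $\Phi$ in place of $S$. Lemma~\ref{lem:density}, with $\phi=-s_*$, $K=1$ and $\beta_0=0$, bounds its law at every time by
\begin{equation}\label{eq:clipped}
e^{2\beta_*s_*}\,\nu_0=e^{\ve^2aLu/8}\,\nu_0 .
\end{equation}

Let $R=\{W:|W|>aLu,\ |S(W)|<s_*-2l\}$. One flip changes $S$ by at most $2l$. So the true and clipped chains can be coupled to agree until they leave $R$.

After averaging over the channel, a sample $W$ from $\nu_0$ is independent of the graph, and $|W|$ is binomial with parameters $N$ and $q$. Chernoff's bound gives
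\[
\P(|W|\le aLu)\le e^{-\ve^2aLu/4},\qquad \P(|W|>N/2)\le e^{-N/8}.
\]
For the remaining sizes, the mean of $S(W)$ under the independent coloring lies in $[0,l^{1-2a}u]$. Hoeffding's inequality and Lemma~\ref{lem:iid} then give $\P(|S(W)|\ge s_*-2l)\le e^{-Lu}$. Altogether,
\begin{equation}\label{eq:R}
\E\,\nu_0(R^c)\le2e^{-\ve^2aLu/4}.
\end{equation}
By \eqref{eq:clipped}, \eqref{eq:R} and a union bound over time, w.h.p.\ the chain never leaves $R$. \qed

\subsection{Proof of Theorem~\ref{thm:slow}(ii), and trapping}
\label{app:slow}

On the BEC, $\nu_0$ is uniform on $\Omega$, and $\lambda=L^{1/4}$. Use the clipped chain with $a=1/4$, so that $s_*=2\sqrt{Ll}\,u$. Put
\[
R'=\{W\in R:|W|\ge(L/4+D)u\},\qquad \rho=e^{2\bg s_*}=\exp(4L^{5/6}u).
\]
Since $kq=cL/2$ with $c>1/2$, the proof of \eqref{eq:R} gives $\E\,\nu_0(\Omega\setminus R')\le e^{-\delta Lu}$ for some $\delta=\delta(c)>0$. Up to time $t_1$ the law of the clipped chain is at most $\rho\nu_0$, and $t_1\rho\,e^{-\delta Lu}\to0$. So w.h.p.\ the two chains agree and stay in $R'$ up to time $t_1$.

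\emph{Equilibration.} At $\bg$, the clipped chain has stationary law $\pi=\nu_0e^{\bg\Phi}/Z$. We bound its spectral gap by the comparison of Holley and Stroock \cite{HS}. The variance of a function $g$ is the infimum of $\E_\pi(g-b)^2$ over constants $b$. Its Dirichlet form is $N^{-1}\sum_i\inf_{g_i}\E_\pi(g-g_i)^2$, where $g_i$ does not depend on $\sigma_i$. For the product measure $\nu_0$ the gap is at least $1/N$. The largest and smallest values of $\pi/\nu_0$ have ratio at most $\rho$. So the gap for $\pi$ is at least $1/(N\rho)$.

The kernel is an average of orthogonal projections and has no negative eigenvalues. After $t$ steps at $\bg$, the total variation distance from $\pi$ is therefore at most $(2^N\rho)^{1/2}e^{-t/(N\rho)}$. This tends to zero for $t\ge\exp(L^{6/7}u)$. Up to an error $o_N(1)$ in total variation, we may thus replace the law of $W_{t_1}$ by the restriction of $\pi$ to $R'$. On that set $\Phi=S$.

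\emph{Further cooling.} The subsets of $E$ of size at least $Lu/4$ make up at least half of $\Omega$. Apply Proposition~\ref{prop:many} to them. Since $2s\le s_*$, w.h.p.
\[
Z\ge e^{2\bg s}\,\nu_0(S\ge2s)\ge\exp\{2\bg s-O(\sqrt L)u\}.
\]
Now apply Lemma~\ref{lem:density} to the true chain from time $t_1$, with $\Phi=S$, $\phi=s$, $\beta_0=\bg$ and $K=e^{\bg s}/Z$. The probability that $S$ is first below $s$ at a given time is at most
\[
K\le\exp\{-L^{7/12}u+O(\sqrt L)u\}.
\]
Steps at $T=0$ never decrease $S$. So w.h.p.\ $S\ge s$ during all of the remaining steps, of which there are at most $\exp(\sqrt L\,u)$. By Proposition~\ref{prop:cluster} the chain stays within $Du$ of $W_{t_1}\in R'$. Hence $|W_t|\ge Lu/4$ throughout. \qed

\medskip
Finally we prove the trapping statement that follows Theorem~\ref{thm:bec}. Start at a state $W^*$ from Corollary~\ref{cor}, so that $S(W^*)\ge2s$. Use any non-decreasing schedule with $\beta_t\ge\beta_0=\delta\sqrt{L/l}$, where $\delta>0$ is fixed. Lemma~\ref{lem:density} applies with $\Phi=S$, $\phi=s$ and $K=|\Omega|e^{-\beta_0s}$.

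The chain can leave its cluster only through a point with $S<s$. By Proposition~\ref{prop:cluster}, all possible exit points lie in one ball of radius $(D+1)u$. The probability of first leaving at a given step is therefore at most
\[
V(D+1)\,e^{-\beta_0s}=\exp\{-(\delta-o(1))L^{3/4}u\},
\]
which is exponentially small in $N$.

\end{document}
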